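\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmgap}{Gap Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\fr}{\mathfrak}

\begin{document}

\title[Diameters of Lie Group and Symmetric Space Quotients]
{Diameters of Quotients of Compact Lie Groups and Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

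\begin{abstract}
Let $G$ be a closed, non-transitive group of isometries of a compact simple Lie group $K$. We determine the diameter of $K/G$ up to a universal constant: it is comparable to the upper bound which Myers' theorem gives for the left or the right translations contained in $G$. We then show that a non-trivial isometric quotient of a simply connected compact symmetric space with $\sec\le 1$ and $m$ irreducible factors has diameter at least $c/\sqrt m$. The constant $c$ depends on neither the dimension nor the rank, and the order $m^{-1/2}$ is optimal. We also find that a finite group can reduce the diameter of such a space by at most a universal factor.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The diameter of an orbit space $M/G$ measures how far a group of isometries is from being transitive. A lower bound for it says that an action whose orbits are nearly dense has only one orbit. After the work of McGowan on space forms \cite{M93} and the dimension-dependent bound of Greenwald \cite{Gr00}, Dunbar, Greenwald, McGowan and Searle \cite{DGMS} showed that every closed, non-transitive $G\subset O(4)$ satisfies
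\[
\diam(S^3/G)\ge\frac{\alpha}{2},\qquad
\alpha=\arccos\Bigl(\frac{\tan(3\pi/10)}{\sqrt3}\Bigr).
\]
Their larger goal was a bound that does not depend on the dimension. Green \cite{Gre20} found one for finite groups, and Gorodski, Lange, Lytchak and Mendes \cite{GLLM} proved the following.

\begin{thmgap}
{\rm (a)} There is an $\epsilon_0>0$ such that $\diam(S^n/G)\ge\epsilon_0$ for every $n\ge2$ and every closed, non-transitive $G\subset O(n+1)$.

{\rm (b)} If $M$ is a compact homogeneous Riemannian manifold with finite fundamental group, there is an $\epsilon_M>0$ such that $\diam(M/G)\ge\epsilon_M$ for every closed, non-transitive $G\subset\Isom(M)$.
\end{thmgap}

The 3-sphere is also the group $Sp(1)$, and the calculation in \cite{DGMS} rests on writing its rotations as products of left and right translations. Much less is known in this second direction. Gorodski and Saturnino \cite{GS17} ask how small the diameter of a biquotient of a compact Lie group can be. Freedman, Kitaev and Lurie \cite{FKL} had treated one-sided quotients, in the metric given by the operator norm. In \cite{GLLM} it is asked whether the quotients of simply connected compact symmetric spaces have a diameter bound depending only on the rank. Chen, Deng and Zhang \cite{CDZ} recently proved that $\diam(M/G)/\diam(M)$ has such a bound when $M$ is irreducible. Their bound is not explicit in general; it is $1/(\pi\operatorname{rank}M)$ for groups of positive dimension acting on large Grassmannians of rank at least two. They also note that no bound for this ratio survives the independent rescaling of the factors of a product.

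We address both questions, normalizing by curvature, as one does for the unit sphere. The \emph{unit metric} of a compact simple Lie group or Lie algebra is the bi-invariant metric whose largest sectional curvature is $1$. Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line, and ``bounded'' means bounded by such a constant.

\begin{thma}
Let $K$ be a compact, simply connected, simple Lie group of rank $r$ with its unit metric, and let $G\subset\Isom(K)$ be closed and non-transitive. The left translations in $G$ and the right translations in $G$ form two subgroups of $K$; let $d$ be the smaller of their codimensions. Then
\[
c\,\sqrt{d/r}\ \le\ \diam(K/G)\ \le\ \pi\sqrt{d/r}.
\]
In particular, $\diam(K/G)\ge c$.
\end{thma}

The upper bound is Myers' theorem for a one-sided quotient. Thus the rest of $G$ either collapses that quotient to a point or changes its diameter by a bounded factor. For products a new phenomenon appears, since a group can tie many factors together.

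\begin{thmb}
Let $M$ be a simply connected compact symmetric space with $\sec\le1$ and with $m$ irreducible factors. If $G\subset\Isom(M)$ is closed and non-transitive, then
\[
\diam(M/G)\ge\frac{c}{\sqrt m}.
\]
For every $m$ there is an example with $\diam(M/G)\le\pi/\sqrt m$.
\end{thmb}

Since $m\le\operatorname{rank}M$, this answers the question of \cite{GLLM} under the curvature normalization, for reducible spaces as well. For irreducible spaces the rank plays no role. When $M$ is a semisimple group, the theorem applies to all of its biquotients. The following consequences do not depend on the overall scale.

\begin{corc}
{\rm (a)} If $H$ and $L$ are closed subgroups of a compact connected simple Lie group $K$ with a bi-invariant metric, then $HL=K$ or
\[
\diam(H\backslash K/L)\ge c\,\min\{\diam(H\backslash K),\ \diam(K/L)\}.
\]

{\rm (b)} Let $M$ be a simply connected compact symmetric space whose $m$ irreducible factors have the same maximal curvature. If $G\subset\Isom(M)$ is closed and non-transitive, then
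\[
\diam(M/G)\ge\frac{c\,\diam(M)}{\sqrt{m\operatorname{rank}M}}.
\]

{\rm (c)} If $M$ is any simply connected compact symmetric space and $\Gamma\subset\Isom(M)$ is finite, then $\diam(M/\Gamma)\ge c\,\diam(M)$.
\end{corc}

Two ideas carry the proofs. First, every proper closed subgroup of a classical group nearly preserves a subspace, or a real, complex or quaternionic structure, whose size reflects the codimension of the subgroup. The commutator of two such structures, combined with concentration of measure, yields an invariant function with large oscillation. Second, an action on a product defines a graph. A cycle in the graph yields an invariant of low degree, while on a tree transitivity can be propagated from the leaves with a loss that does not depend on the size of the tree.

Several tools are borrowed. The analysis of primitive groups and their normal subgroups follows the pattern of \cite{Gre20} and \cite{GLLM}. The combination of a net with concentration goes back to Milman's proof of Dvoretzky's theorem. Our cycle invariants are the Wilson loops of lattice gauge theory, and Bernstein's inequality is used to bound diameters in \cite{CDZ}. We use the Gap Theorem and a proposition of Green, and hence the classification of finite simple groups. We do not compute $c$.

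Section \ref{S:classical} concerns subgroups of the classical groups. Sections \ref{S:one} and \ref{S:several} treat one simple factor and several simple factors, and Section \ref{S:concl} contains the corollary and our conclusions.

\section{Subgroups of the Classical Groups}\label{S:classical}

Let $\F$ be $\R$, $\CC$ or $\HH$, and let $V=\F^n$. Subspaces of $V$ and their dimensions are taken over $\F$. We write $U(V)$ for $O(n)$, $U(n)$ or $Sp(n)$, and $K(V)$ for $SO(n)$, $SU(n)$ or $Sp(n)$. For a subspace $E$ we regard $K(E)$ as a subgroup of $K(V)$. The operator norm and the Hilbert--Schmidt norm of a real-linear map of $V$ are denoted by $\|\cdot\|$ and $\|\cdot\|_2$. In this section $n$ exceeds a suitable absolute constant.

The \emph{defect} $\delta(H)$ of a closed subgroup $H\subset K(V)$ is the least codimension of an $H$-invariant subspace $E$ with $K(E)\subset H$. We allow $E=0$, so that $\delta(H)\le n$. Note that
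\begin{equation}\label{E:codim}
\dim K(V)/K(E)\le 4n\operatorname{codim}E .
\end{equation}

A \emph{marker of size $k$} is a real-linear map $S$ of $V$ which vanishes on the orthogonal complement of a $k$-dimensional subspace $E$, and whose restriction to $E$ is one of the following:
\begin{itemize}
\item the identity, in which case we require $k\le n/2$;
\item an $\F$-linear isometry of $E$ with square $-1$, if $\F\ne\CC$;
\item a conjugate-linear isometry of $E$ with square $\pm1$, if $\F=\CC$.
\end{itemize}
We call $S$ \emph{nearly invariant} under $H$ if, for each $\eta\in(0,1)$, the orbit $\{hSh^{-1}:h\in H\}$ is a union of at most $\exp(C_\eta n)$ sets of $\|\cdot\|$-diameter at most $\eta$. Here $C_\eta$ depends only on $\eta$, and is fixed by the proofs below.

\begin{proposition}\label{T:marker}
Every proper closed subgroup $H\subset K(V)$ has a nearly invariant marker of size at least $\delta(H)/8$.
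\end{proposition}

We first prove two lemmas. Let $W=V\otimes\CC$ if $\F=\R$, and otherwise let $W$ be $V$ regarded as a complex vector space. Put $w=\dim_\CC W\in\{n,2n\}$. If $\F\ne\CC$, then $\End_\CC(W)$ is the complexification of $\End_\F(V)$. By adding up irreducible summands, and passing to a complement if necessary, we obtain the following dichotomy.

\medskip
\noindent{\bf Observation}: {\it A subgroup of $U(V)$ has either an invariant subspace with dimension in $[n/4,n/2]$, or an irreducible summand of dimension greater than $3n/4$.}

\begin{lemma}\label{T:split}
If every irreducible summand of $W$ under $H'\subset U(V)$ has dimension at most $3w/4$, then $H'$ commutes with an $\F$-linear marker of size at least $n/4$.
\end{lemma}
\begin{proof}
In the first case of the Observation we take a projection. In the second case, let $E$ be the irreducible summand. The corresponding part of $W$ is reducible, so $\F\neq\CC$ and the commutant of $H'$ in $\End_\F(E)$ is larger than $\R$. Its self-adjoint elements are real scalars, so it contains a non-zero skew-adjoint element. A multiple of this element is an isometry with square $-1$.
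\end{proof}

\begin{lemma}\label{T:irred}
Let $H\subset U(V)$ be closed and irreducible, and suppose that it does not contain $K(V)$. Then $H$ has a nearly invariant marker of size at least $n/4$.
\end{lemma}
\begin{proof}
It suffices to find a subgroup of index at most $e^{Cw}$ to which Lemma \ref{T:split} applies, although in some cases we argue differently. If $W$ is reducible, it is the sum of two irreducible summands of dimension $w/2$, and $H$ itself will do. So let $W$ be irreducible.

Suppose that $H$ permutes the summands of a decomposition $W=W_1\oplus\dots\oplus W_t$ with $t\ge2$. The stabilizer of a set of $\lfloor t/2\rfloor$ summands has index at most $2^w$, and it splits $W$ into two parts of dimension at most $2w/3$. Hence we may assume that $H$ is primitive on $W$. By Clifford's theorem, its closed normal subgroups then act isotypically.

Suppose that a closed normal subgroup $N$ is neither scalar nor irreducible on $W$. Then $W=W'\otimes W''$, where $N$ is irreducible on $W'$ and trivial on $W''$, and both spaces have dimension at least $2$. Let $\mathcal B$ be the commutant of $N$ in $\End_\F(V)$, and let $\mathcal A$ be the commutant of $\mathcal B$. These two algebras are closed under adjoints, are normalized by $H$, and are commutants of each other. Their complex spans are $1\otimes\End W''$ and $\End W'\otimes1$, so one of them has real dimension at most $2w$. The other is spanned by its unitary group, whose irreducible summands in $W$ have dimension at most $w/2$. Lemma \ref{T:split} therefore gives a marker in the first algebra. Its $H$-orbit lies in the unit ball of a normed space of dimension at most $2w$, so it is nearly invariant.

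We may now assume that every closed normal subgroup is scalar or irreducible on $W$. Let $\bar H$ be the image of $H$ in $PU(W)$. The action of $H$ on $\F$-linear markers factors through $\bar H$.

\smallskip\noindent{\it Case 1: the identity component $H^0$ is scalar.}
Then $\bar H$ is finite. If $|\bar H|\le e^w$, any projection of rank $\lfloor n/2\rfloor$ is nearly invariant. Otherwise we use \cite[Proposition 4.2]{Gre20}: for large $w$, a finite primitive subgroup of $U(w)$ in which the scalars have index at least $e^{w/\log w}$ has a normal alternating subgroup $A_t$ with $t\ge cw/\log^4w$. We apply this to the preimage of $\bar H$ in $SU(W)$. By our assumption on normal subgroups, $A_t$ is irreducible on $W$. For large $t$, its only non-trivial irreducible representation of degree less than $t(t-3)/4$ is the standard one \cite{R77}, so $w=t-1$. By Schur's lemma, $\bar H$ embeds in $\Aut(A_t)=S_t$. The preimage in $H$ of $A_{\lfloor t/2\rfloor}\times A_{\lceil t/2\rceil}$ has index at most $2^{t+2}$, and Lemma \ref{T:split} applies to it.

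\smallskip\noindent{\it Case 2: $H^0$ is irreducible.}
Then so is $H_1=[H^0,H^0]$. The group $H$ permutes the $s$ simple factors of $H_1$ transitively, since otherwise the product over one orbit would be neither scalar nor irreducible. Thus $W=W_1\otimes\dots\otimes W_s$ with $\dim W_i=w^{1/s}$. The quotient of $\bar H$ by the image of $H_1$ embeds in the outer automorphism group of $\fr h_1$, so its order is at most $6^ss!\le e^w$.

Suppose that $H_1$ lies in a subgroup of $U(W)$ of dimension $D$ whose elements all have the form $\exp X$, with $X$ in its Lie algebra and $\|X\|\le R$, where $R\ge2$. Since $\exp$ is $1$-Lipschitz on skew-adjoint maps, $H_1$ is a union of at most $(CR/\eta)^D$ sets of diameter at most $\eta/2$. Hence every projection of rank $\lfloor n/2\rfloor$ is nearly invariant, provided that
\begin{equation}\label{E:DR}
D\log R\le Cw .
\end{equation}
For $H_1$ itself we may take $R=\pi w^2$, because there are fewer than $w$ simple coroots and each has integer eigenvalues of absolute value less than $w$. So \eqref{E:DR} holds if $\dim H_1\le w/\log w$. This covers $s\ge3$, where $\dim H_1\le w^{2/3}\log_2w$. For $s=2$ we use $U(W_1)\otimes U(W_2)$, with $D\le2w$ and $R=2\pi$.

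There remains a simple $H_1$ with $\dim H_1>w/\log w$. It is classical of large rank $l$, and $w<l^3/8$. By Weyl's dimension formula (compare \cite[Theorem 5.1]{L01}), $W$ is the natural module, its dual, or a summand of a tensor product of two of these. In the last case $D\le Cw$ and $R=4\pi$, so \eqref{E:DR} holds. Otherwise $H_1$ is $SU(w)$, $SO(w)$ or $Sp(w/2)$. As $H_1\ne K(V)$, we must have $\F=\CC$ and $H_1=SO(n)$ or $Sp(n/2)$. Then $H_1$ commutes with a conjugate-linear marker of size $n$. This marker is unique up to a unit scalar, so its $H$-orbit lies in a circle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{T:marker}]
In the first case of the Observation we take a projection. In the second, let $E$ be the irreducible summand. If the image of $H$ in $U(E)$ does not contain $K(E)$, we apply Lemma \ref{T:irred} to $E$ and extend the marker by zero; its size is at least $3n/16$. If the image contains $K(E)$, the corresponding simple ideal of $\fr h$ is too large to act non-trivially on $E^\perp$. Then $K(E)\subset H$, and the projection onto $E^\perp$ is an invariant marker of size at least $\delta(H)$.
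\end{proof}

\section{One Simple Factor}\label{S:one}

In this section we prove Theorem A. If an invariant $\ell$-Lipschitz function has oscillation (maximum minus minimum) at least $\omega$, then the orbit space has diameter at least $\omega/\ell$. Also, a connected metric space covered by $k$ balls of radius $\rho$ has diameter at most $2k\rho$. Hence, as in \cite{Gr00},
\begin{equation}\label{E:index}
\diam(M/G')\le 2\,[G:G']\,\diam(M/G)\qquad\text{for }G'\subset G .
\end{equation}

In the unit metric the long roots have length $2$, and the negative of the Killing form is $4h^\vee$ times the metric, where $h^\vee>r$ is the dual Coxeter number. Until section \ref{S:proofA} we take $K=K(V)$ with $n$ large. Then $|X|=\frac12\|X\|_2$ for all three fields, and $\Ric=h^\vee\ge n/2$. By concentration of measure \cite{GM83}, \cite{Le01}, an $\ell$-Lipschitz function $f$ on $K$ with mean $\bar f$ satisfies
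\begin{equation}\label{E:conc}
\mu\{|f-\bar f|\ge t\}\le 2\exp\bigl(-nt^2/4\ell^2\bigr),
\end{equation}
where $\mu$ is the Haar probability measure. Finally, every element of $U(V)$ is within $\|\cdot\|_2$-distance $3$ of $K$, since its determinant can be corrected on one line.

\subsection{Diameters for subgroups of large defect}

\begin{lemma}\label{T:osc}
There is an absolute constant $a>0$ with the following property. Let $S$ and $T$ be markers, let $k$ be the smaller of their sizes, and put
\[
f_{S,T}(g)=\bigl\|[S,gTg^{-1}]\bigr\|_2 .
\]
Then $f_{S,T}$ is $8$-Lipschitz on $K$, and its oscillation on $K$ is at least $a\sqrt k$ when $k$ is large. If $S'$ and $T'$ are $K$-conjugates of $S$ and $T$ with $\|S-S'\|\le\eta$ and $\|T-T'\|\le\eta$, then $|f_{S,T}-f_{S',T'}|\le16\eta\sqrt k$.
\end{lemma}
\begin{proof}
Write $f=f_{S,T}$, and regard it as a function on $U(V)$. We have $|f(g)-f(g')|\le4\|g-g'\|_2$, which gives the Lipschitz bound. The difference $[S,gTg^{-1}]-[S',gT'g^{-1}]$ is a sum of two commutators, each of norm at most $2\eta$ and real rank at most $16k$. This gives the last assertion.

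For the oscillation, write $\F^4=\R^2\otimes\R^2\otimes\F$. Let $P$ be a rank one projection of $\R^2$, let $J$ be the rotation of $\R^2$ through $\pi/2$, and let $\kappa$ be complex conjugation. A marker of size at least $k$ has $\lfloor k/4\rfloor$ mutually orthogonal invariant subspaces of dimension $4$, on each of which it is isometrically equivalent to one and the same model. The models are
\[
P\otimes1,\quad J\otimes1\quad(\F\ne\CC);\qquad\qquad
P\otimes1,\quad\kappa,\quad(J\otimes1)\kappa\quad(\F=\CC).
\]

Let $f_0$ be the function on $U(\F^4)$ defined by a pair of models. It vanishes at the map which interchanges the two factors $\R^2$. We check that it does not vanish identically. If one model is a projection, the other would have to preserve every plane, hence every line, and no model does. If both are conjugate-linear and they commute, then conjugating one of them by $e^{i\pi/4}$ makes them anticommute. Finally, $J\otimes1$ anticommutes with its conjugate $(2P-1)\otimes J$. As there are finitely many pairs, $\max f_0^2\ge b$ for an absolute constant $b>0$.

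Consider those $g\in U(V)$ which carry the $j$-th subspace for $T$ to the $j$-th subspace for $S$, for every $j$, and which agree with a fixed isometry on the complement. Then $f(g)^2$ is a constant plus $\lfloor k/4\rfloor$ independent copies of $f_0^2$. Since $f\le4\sqrt k$, the oscillation of $f$ on $U(V)$ is at least $b\lfloor k/4\rfloor/(8\sqrt k)$. Restricting to $K$ lowers it by at most $24$.
\end{proof}

\begin{proposition}\label{T:largedefect}
There is an absolute constant $\delta_0$ such that, if $H,L\subset K$ are closed and $\delta=\min\{\delta(H),\delta(L)\}\ge\delta_0$, then $\diam(H\backslash K/L)\ge c\sqrt\delta$.
\end{proposition}
\begin{proof}
Let $S$ and $T$ be markers for $H$ and $L$ from Proposition \ref{T:marker}. The smaller size $k$ is at least $\delta/8$. Put $f=f_{S,T}$ and
\[
F(g)=\max_{h\in H,\ l\in L}\bigl|f(hgl)-\bar f\,\bigr| .
\]
This function is invariant and $8$-Lipschitz, and $\max F\ge a\sqrt k/2$.

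The translate $g\mapsto f(hgl)$ is the function defined by $h^{-1}Sh$ and $lTl^{-1}$. Take $\eta=\min\{a/128,1/2\}$. By Lemma \ref{T:osc}, we can select at most $\exp(2C_\eta n)$ translates so that every translate is uniformly within $a\sqrt k/8$ of a selected one. Each has mean $\bar f$. By \eqref{E:conc}, the set where some selected translate differs from $\bar f$ by $a\sqrt k/8$ or more has measure at most
\[
2\exp\bigl(2C_\eta n-2^{-14}a^2kn\bigr).
\]
This is less than $1$ if $\delta_0$ is large. Hence $\min F\le a\sqrt k/4$, and the diameter is at least $a\sqrt k/32$.
\end{proof}

\subsection{Diameters for subgroups of bounded defect}

We recall the theorem of Montgomery, Samelson and Borel \cite[7.13]{B87}. For $N>16$, a closed subgroup of $O(N)$ which is transitive on the sphere has a normal subgroup $SO(N)$, $SU(N/2)$ or $Sp(N/4)$, acting in the standard way.

\begin{proposition}\label{T:smalldefect}
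Let $H$ and $L$ be proper closed subgroups of $K$ with $\delta(L)<\delta_0$, and let $n$ be large. Then $\diam(H\backslash K/L)\ge c$, unless $\delta(L)=1$ and $H$ is transitive on the unit sphere of $V$.
\end{proposition}
\begin{proof}
The group $L$ preserves a subspace $Z$ of dimension $\delta(L)\ge1$. Let $\Sigma$ be the unit sphere of $Z$.

Suppose that $H$ is not transitive on the unit sphere of $V$. Part (a) of the Gap Theorem gives an $H$-invariant $1$-Lipschitz function $\phi$ on that sphere with oscillation at least $\epsilon_0$. Let $\bar\phi$ be its mean. The function
\[
F(g)=\max_{v\in\Sigma}|\phi(gv)-\bar\phi\,|
\]
is invariant and $2$-Lipschitz, and $\max F\ge\epsilon_0/2$. The sphere $\Sigma$ has an $(\epsilon_0/8)$-net of bounded cardinality. Applying \eqref{E:conc} with $t=\epsilon_0/8$ to $g\mapsto\phi(gv)$, for each $v$ in the net, we find that $\min F\le\epsilon_0/4$ when $n$ is large.

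Now suppose that $H$ is transitive on the sphere and that $\dim Z\ge2$. Let $H_1$ be the normal subgroup recalled above. Since $H_1\ne K$, we have $\F\ne\HH$, and the commutant of $H_1$ in $\End_\R(V)$ is a division algebra $\mathbb D$ which properly contains $\F$. The set $\mathcal J$ of unit elements of $\mathbb D$ orthogonal to $\F$ is normalized by $H$. Hence, for the real inner product,
\[
F(g)=\max\{\langle Jgv,gv'\rangle: J\in\mathcal J,\ v,v'\in\Sigma\}
\]
is invariant and $4$-Lipschitz. It equals $1$ when $gZ$ contains a pair of unit vectors $x$, $Jx$. It equals $0$ when $gZ$ is the $\F$-span of vectors whose $\mathbb D$-lines are mutually orthogonal.
\end{proof}

\subsection{Proof of Theorem A}\label{S:proofA}

With the metric induced by the negative of the Killing form, every homogeneous space of $K$ has $\Ric\ge1/4$ \cite{WZ85}. In the unit metric this reads $\Ric\ge h^\vee>r$. Since $K/G$ is the image under a $1$-Lipschitz map of such a space of dimension $d$, Myers' theorem gives the upper bound. A maximal torus of $K$ acts almost effectively on that space, so $d\ge r$. Thus the last assertion follows from the lower bound.

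Part (b) of the Gap Theorem disposes of any finite number of groups $K$, so we may assume that $K$ is classical of large rank. Then $\Isom(K)$ has at most four components. Transitivity and the number $d$ depend only on the Lie algebra of $G$. By \eqref{E:index}, and after dividing $Spin(n)$ by $\pm1$, we may therefore assume that $K=K(V)$ and that $G\subset K\times K$ acts by $(h,l)\cdot g=hgl^{-1}$.

Let $H$ and $L$ be the projections of $G$, and let $G_1\subset H$ and $G_2\subset L$ be its intersections with the two factors. Then $H/G_1\cong L/G_2$ and $\diam(K/G)\ge\diam(H\backslash K/L)$. By symmetry, let $\delta=\delta(L)\le\delta(H)$. If $\delta\ge n/10$, Proposition \ref{T:largedefect} gives the bound $c\sqrt n$, which suffices because $d/r\le Cn$.

Otherwise $L$ preserves a subspace $E$ of codimension $\delta<n/10$ and contains $K(E)$. The Lie algebra $\fr k(E)$ is the second projection of a unique simple ideal $\fr s$ of $\fr g$, and $G$ normalizes $\fr s$.

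\smallskip\noindent{\it Case 1: the first projection of $\fr s$ is zero.}
Then $K(E)\subset G_2$. So $\delta\ge1$, and $d/r\le C\delta$ by \eqref{E:codim}. Propositions \ref{T:largedefect} and \ref{T:smalldefect} give the bound $c\sqrt\delta$, unless $\delta=1$ and $H$ is transitive on the sphere $K/K(E)$. In that event $\dim H/G_1=\dim L/G_2\le3$, so the transitive simple normal subgroup of $H$ lies in $G_1$. Then $G$ is transitive on $K$, contrary to the hypothesis.

\smallskip\noindent{\it Case 2: the first projection of $\fr s$ is not zero.}
It defines a representation of $\fr k(E)$ on $V$. As $n<2\dim E$, this is the sum of a trivial representation and one copy of $E$, or possibly of $\bar E$ if $\F=\CC$. So for some $u\in U(V)$ we have
\[
\fr s=\{(uXu^{-1},X)\}\qquad\text{or}\qquad\fr s=\{(u\bar Xu^{-1},X)\},
\]
where $X$ runs through $\fr k(E)$. Let $(h,l)\in G$. Since it normalizes $\fr s$, the map $u^{-1}hu$ preserves $E$ and agrees there with $zl$, respectively $z\bar l$, for a central unit scalar $z$. Let $A(g)$ be the compression of $u^{-1}g$ to $E$. Then $A(hgl^{-1})$ equals $z\,lA(g)l^{-1}$, respectively $z\,\bar lA(g)\bar l^{\,T}$. Hence
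\[
n^{-1/2}|\tr A(g)|,\qquad\text{respectively}\qquad\|A(g)-A(g)^T\|_2,
\]
is $G$-invariant. Here the trace is complex if $\F=\CC$ and real otherwise. Both functions are $2$-Lipschitz for $\|\cdot\|_2$. As $g$ runs through $U(V)$, the map $A(g)$ takes every value in $U(E)$, so both have oscillation at least $\sqrt n/2$ there. On $K$ the oscillation is at least $\sqrt n/2-12$. Thus $\diam(K/G)\ge c\sqrt n$. \qed

\section{Several Simple Factors}\label{S:several}

We will deduce Theorem B from the following statement about groups.

\begin{proposition}\label{T:product}
There is an absolute constant $\epsilon>0$ with the following property. Let $K=\prod_eK_e$ be a product of $m$ compact, simply connected, simple groups with their unit metrics. If $G\subset\Isom(K)$ is closed and $\diam(K/G)<\epsilon/\sqrt m$, then $G$ is transitive.
\end{proposition}

Isometries permute the irreducible factors of a product. We write $M_I$ for the product of the factors of $M$ with indices in a set $I$.

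\begin{lemma}\label{T:blocks}
Let a compact group $G$ act on a compact Riemannian product $M$ by isometries which permute the factors. Suppose that it permutes disjoint sets of indices $I_1,\dots,I_t$, with stabilizers $G_1,\dots,G_t$. Then
\[
\diam(M/G)^2\ge\sum_j\diam(M_{I_j}/G_j)^2 .
\]
\end{lemma}
\begin{proof}
For one set $I_j$ in each $G$-orbit, choose $x_j,y_j\in M_{I_j}$ which realize $\diam(M_{I_j}/G_j)$. Carry this pair to the other sets of the orbit by elements of $G$. Let $x,y\in M$ have these components. For every $g\in G$ and every $j$, the $I_j$-component of $gx$ lies in $G_jx_j$. This gives the bound for the distance from $gx$ to $y$.
\end{proof}

\subsection{Classification of factorizations}

Let $\fr k$ be a compact simple Lie algebra. We call a subalgebra $\fr a$ \emph{large} if $\fr a+\fr b=\fr k$ for some subalgebra $\fr b\ne\fr k$, and \emph{small} otherwise. In particular $\fr k$ is large, and a subalgebra of a small algebra is small.

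Onishchik \cite{O62} found all the equations $\fr k=\fr a+\fr b$ in which both summands are proper; see also \cite[Section 2]{KKPS}. Up to order and automorphisms they are given by Table \ref{Ta:fact}. A starred entry may be enlarged by a commuting ideal of rank one, which then enlarges the intersection by an isomorphic ideal.

\begin{table}[ht]
\caption{Factorizations of Compact Simple Lie Algebras}\label{Ta:fact}
\[
\begin{array}{llll}
\fr k&\fr a&\fr b&\fr a\cap\fr b\\ \hline
\fr{su}(2q),\ q\ge2&\fr{su}(2q-1)^*&\fr{sp}(q)&\fr{sp}(q-1)\\
\fr{so}(2q),\ q\ge4&\fr{so}(2q-1)&\fr{su}(q)^*&\fr{su}(q-1)\\
\fr{so}(4q),\ q\ge2&\fr{so}(4q-1)&\fr{sp}(q)^*&\fr{sp}(q-1)\\
\fr{so}(7)&\fr{so}(5)^*&\fr g_2&\fr{su}(2)\\
\fr{so}(7)&\fr{so}(6)&\fr g_2&\fr{su}(3)\\
\fr{so}(8)&\fr{so}(5)^*&\fr{spin}(7)&\fr{su}(2)\\
\fr{so}(8)&\fr{so}(6)^*&\fr{spin}(7)&\fr{su}(3)\\
\fr{so}(8)&\fr{so}(7)&\fr{spin}(7)&\fr g_2\\
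\fr{so}(16)&\fr{so}(15)&\fr{spin}(9)&\fr{spin}(7)
\end{array}
\]
\end{table}

The \emph{core} of a large subalgebra is its simple ideal of greatest dimension. We divide the simple algebras into \emph{families}, by the finest equivalence relation under which $\fr k$ is equivalent to the cores of its large subalgebras.

\begin{lemma}\label{T:fact}
{\rm (1)} A large subalgebra is $\fr c\oplus\fr z$, where $\fr c$ is the core and $\fr z$ has rank at most $1$. If it is proper, $\fr c$ has rank at least $2$. If two large subalgebras span $\fr k$, so do their cores. In particular, cores are large.

{\rm (2)} A family has at most $14$ members, and $\fr{su}(2)$ forms a family by itself. Each $\fr k$ has a bounded number of conjugacy classes of large subalgebras.

{\rm (3)} If $\fr k=\fr a+\fr b$, then each $\xi\in\fr k$ is a sum of elements of $\fr a$ and $\fr b$ of length at most $C|\xi|$. The metric induced on a core is within a bounded factor of its unit metric.

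{\rm (4)} If two proper subalgebras span $\fr k$, their intersection is small. Three proper subalgebras can span $\fr k$ pairwise only if $\fr k=\fr{so}(8)$.

{\rm (5)} Let $\fr c\oplus\fr z$ be as in {\rm (1)}, and let $\fr p\subset\fr c$ be a subalgebra. If $\fr p\oplus\fr z$ is large in $\fr k$, then $\fr p$ is large in $\fr c$ and has the same core.
\end{lemma}
\begin{proof}
Parts (1), (2) and (4) are read from the table. For $q\ge5$, the family of $\fr{sp}(q)$ consists of it, $\fr{su}(2q-1)$, $\fr{su}(2q)$ and $\fr{so}(4q-j)$ for $0\le j\le3$. The corresponding lists for $q=3$ and $q=4$ merge into one family, and the family of $\fr{sp}(2)$ has six members.

Part (3) is clear if one summand is $\fr k$, and the last six rows give finitely many cases. In the first three rows, $\fr a$ contains the isotropy algebra of a unit vector $v$ in the natural representation. There is an $X\in\fr b$ of bounded rank with $Xv=\xi v$ and $\|X\|\le2|\xi v|$, and then $\xi-X\in\fr a$. In these rows all the unit metrics are $\frac12\|\cdot\|_2$.

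In (5), the core of $\fr p\oplus\fr z$ lies in $\fr p$ by (1), so $\fr p+\fr b=\fr k$ for some proper $\fr b$. Then $\fr c=\fr p+(\fr c\cap\fr b)$. Also $\fr c\cap\fr b\ne\fr c$, since otherwise $\fr b=\fr k$.
\end{proof}

\subsection{The graph of an action}

Let $G$ satisfy the hypothesis of Proposition \ref{T:product}, with $\epsilon$ small. The Killing fields of $K_e$ form two copies of $\fr k_e$, which we call the \emph{sides} of $e$. The group $G$ permutes the sides, and it permutes the simple ideals of its Lie algebra $\fr g$. We give each of these ideals its unit metric.

By Lemma \ref{T:blocks} and Theorem A, $\fr g$ is transitive on each $K_e$. Thus its images on the two sides of $e$ span $\fr k_e$. Either both images are large, or one is small and the other is $\fr k_e$. If the image on a side is large, exactly one simple ideal of $\fr g$ maps onto its core. We say that this ideal \emph{governs} the side.

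We form a graph whose vertices are the simple ideals of $\fr g$. An index $e$ with two large sides is an \emph{edge} joining their governors. An index with one large side is a \emph{leg} attached to the governor of that side.

A \emph{circuit} consists of distinct indices $e_1,\dots,e_p$, where $p\ge1$, an ordering of the two sides of each $e_i$, and simple ideals $\fr s_1,\dots,\fr s_p,\fr s_{p+1}=\fr s_1$. We require that $\fr s_i$ act non-trivially on the first side of $e_i$, and $\fr s_{i+1}$ on the second. The ideals need not govern these sides.

\begin{lemma}\label{T:circuit}
If there is a circuit, then $\diam(K/G)\ge1/(2\sqrt m)$.
\end{lemma}
\begin{proof}
Take a shortest circuit; its ideals are then distinct. For $x\in K$ define $\Theta_i(x):\fr s_{i+1}\to\fr s_i$ as follows: $\langle X,\Theta_i(x)Y\rangle$ is the inner product, at $x_{e_i}$, of the component of $X$ on the first side of $e_i$ and the component of $Y$ on the second. Put
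\[
\psi(x)=\tr\bigl(\Theta_1(x)\cdots\Theta_p(x)\bigr).
\]
This function is linear in each $\Ad(x_{e_i})$, so it has mean zero. It is not identically zero, because $\Ad(K_e)$ spans $\End(\fr k_e)$ and the variables $x_{e_i}$ are independent. Rotating or reversing the circuit does not change $\psi$. So $\psi$ is determined by the set of indices and by the ideal assigned to each of their sides.

The $G$-translates of $\psi$ are the functions of the translated circuits, and are finite in number. Distinct simple ideals have orthogonal images on any one side. By the Schur orthogonality relations, distinct translates of $\psi$ are therefore orthogonal in $L^2(K)$. Their sum $\Psi$ is non-zero and $G$-invariant, has mean zero, and is affine in each $\Ad(x_e)$.

Along a unit speed geodesic in one factor, $\Psi$ is a trigonometric sum with frequencies of absolute value at most $2$. By Bernstein's inequality \cite[Chapter 11]{Bo54}, its derivative is at most $2\max|\Psi|$ in absolute value. Hence $|\nabla\Psi|\le2\sqrt m\max|\Psi|$, while the oscillation of $\Psi$ is at least $\max|\Psi|$.
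\end{proof}

We take $\epsilon\le1/2$, so that there are no circuits. The graph is then a forest. Each index belongs to exactly one tree, as an edge or a leg, and all the algebras belonging to a tree lie in one family.

Write $T\to T'$ if a vertex of the tree $T$ acts non-trivially on a side which belongs to the tree $T'$ and which it does not govern. If that side is large, the vertex is $\fr{su}(2)$ by Lemma \ref{T:fact}(1). All the algebras of $T$ are then $\fr{su}(2)$, and no arrow ends at $T$. So a directed cycle of arrows, including a loop $T\to T$, could involve only the small sides of legs. Taking a shortest such cycle, and joining its legs by paths inside the trees, we would obtain a circuit.

Hence there is no directed cycle. This has two consequences. The vertices of $T$ act on $K_T$ only through the sides which they govern. Also, the trees can be ordered so that the vertices of each tree act trivially on the factors of all earlier trees. To prove Proposition \ref{T:product}, it therefore suffices to show that the sum of the vertices of each tree $T$ is transitive on $K_T$.

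\subsection{Transitivity on a tree}

Fix $T$. Its stabilizer in $G$ has a subgroup of index at most $2$ which fixes a vertex. We replace $G$ by this subgroup, which does not change $\fr g$, and hang $T$ from the fixed vertex. Legs hang below their vertices.

A \emph{node} $\nu$ is a vertex, an edge or a leg of $T$. Let $G_\nu$ be its stabilizer, and let $I(\nu)$ be the set of edges and legs which lie below $\nu$ or equal $\nu$. The translates of $I(\nu)$ are equal or disjoint. By Lemma \ref{T:blocks} and \eqref{E:index},
\begin{equation}\label{E:node}
\diam(K_{I(\nu)}/G_\nu)<4\epsilon/\sqrt m .
\end{equation}

Let $\fr s_\nu$ be the ideal $\nu$ if $\nu$ is a vertex, and the upper end of $\nu$ otherwise. Let $\fr n_\nu$ be the sum of $\fr s_\nu$ and the vertices below $\nu$. Let $\fr h_\nu\subset\fr g$ be the isotropy algebra of $1\in K_{I(\nu)}$. We denote by
\[
\fr p_\nu\subset\hat{\fr p}_\nu\subset\fr s_\nu
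\]
the projections to $\fr s_\nu$ of $\fr h_\nu\cap\fr n_\nu$ and of $\fr h_\nu$. We call $\nu$ \emph{transitive} if $\fr n_\nu$ is transitive on $K_{I(\nu)}$, and \emph{active} if $\fr p_\nu\ne\fr s_\nu$. Every node below a transitive node is transitive. Evaluating Killing fields at the identity gives three rules.
\begin{itemize}
\item[(R1)] A leg $e$ is transitive, with $\fr s_e=\fr k_e$ and $\fr p_e=0$.
\item[(R2)] Let $e$ be an edge with transitive lower end $u$, and regard $\fr s_e$ and $\fr s_u$ as subalgebras of $\fr k_e$. Then $\fr p_e=\fr s_e\cap\fr p_u$, and $e$ is transitive if and only if $\fr s_e+\fr p_u=\fr k_e$.
\item[(R3)] Let $v$ be a vertex whose \emph{children}, the edges and legs $e_i$ directly below it, are transitive. Then $\fr p_v=\bigcap\fr p_{e_i}$, and $v$ is transitive if and only if $\fr s_v\to\bigoplus\fr s_v/\fr p_{e_i}$ is onto.
\end{itemize}
By Lemma \ref{T:fact}(4), a transitive vertex has at most two active children.

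The next lemma is the reason that the size of the tree does not enter the constants.

\begin{lemma}\label{T:lift}
If $\nu$ is transitive, every tangent vector $\xi$ of $K_{I(\nu)}$ is the value of an element of $\fr n_\nu$ whose $\fr s_\nu$-component has length at most $C\sqrt m\,|\xi|$.
\end{lemma}
\begin{proof}
By transitivity we may work at the identity. Let $\lambda_\nu$ be the least number such that the length $\lambda_\nu|\xi|$ suffices for all $\xi$ tangent to a single factor. By the Cauchy--Schwarz inequality, it is enough to bound $\lambda_\nu$. The $\fr s_\nu$-component of a lift of $\xi$ can be changed by any element of $\fr p_\nu$. So $\lambda_\nu=0$ if $\nu$ is not active. For a leg, $\lambda_\nu=1$.

Let $e$ be an edge with lower end $u$. If $\xi$ is tangent to $K_e$, we decompose it along $\fr s_e+\fr p_u$ by Lemma \ref{T:fact}(3). If $\xi$ is tangent to a lower factor, we lift it to $\fr n_u$ and decompose the $\fr s_u$-component in the same way. We remove the part in $\fr p_u$, and cancel the effect of the other part on $K_e$ by using $\fr s_e$. This gives $\lambda_e\le C\max\{1,\lambda_u\}$. The factor $C$ is not needed if $\fr s_e=\fr k_e=\fr s_u$; otherwise we call $e$ \emph{costly}.

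If a vertex $v$ has exactly one active child $e$, then $\fr p_v=\fr p_e$ and $\lambda_v=\lambda_e$. If it has two, say $e_1$ and $e_2$, we call $v$ \emph{costly}. Decomposing along $\fr s_v=\fr p_{e_1}+\fr p_{e_2}$ then gives $\lambda_v\le C\max\{\lambda_{e_1},\lambda_{e_2}\}$.

It remains to bound the number of costly nodes on an ascending path of active transitive nodes. At an edge we have
\[
\dim\fr s_e/\fr p_e=\dim\fr s_u/\fr p_u+\dim\fr k_e/\fr s_u .
\]
Consequently the pair $(\dim\fr s/\fr p,\,-\dim\fr s)$ increases in the lexicographic order at each costly node, and is unchanged at the other nodes. As long as $\fr p$ is large in $\fr s$, this pair has a bounded number of possible values, by Lemma \ref{T:fact}(2).

Suppose that $\fr p$ is small at some node. If the next node is a vertex, it has no second active child, by (R3). If it is an edge $e$, then $\fr p_u$ is small in $\fr k_e$ by Lemma \ref{T:fact}(5), so (R2) forces $\fr s_e=\fr k_e$ and $\fr p_e=\fr p_u$. Thus $\fr p$ remains small, and each further costly node increases $\dim\fr s$. Within a family this can happen at most $13$ times.
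\end{proof}

\begin{lemma}\label{T:core}
If $\nu$ is transitive and $\hat{\fr p}_\nu$ is large in $\fr s_\nu$, then $\fr p_\nu$ contains the core of $\hat{\fr p}_\nu$.
\end{lemma}
\begin{proof}
We first show by ascending induction that $\hat{\fr p}_\nu$ is small whenever $I(\nu)$ contains a leg. For a leg, it lies in the image of $\fr g$ on the small side. For a vertex, it lies in $\hat{\fr p}_e$ for each child $e$. Let $e$ be an edge with lower end $u$, where $\hat{\fr p}_u$ is small, and let $\fr s_u\oplus\fr z$ be the image of $\fr g$ on the lower side. By Lemma \ref{T:fact}(5), $\hat{\fr p}_u\oplus\fr z$ is small in $\fr k_e$. So (R2) forces $\fr s_e=\fr k_e$, and $\hat{\fr p}_e\subset\hat{\fr p}_u\oplus\fr z$ is small.

Under our hypothesis, then, $I(\nu)$ contains no leg. Write $\fr g=\fr n_\nu\oplus\fr r$ as a sum of ideals. On each side belonging to $I(\nu)$, the ideal $\fr r$ acts through an algebra of rank at most $1$. If the family of $T$ is $\{\fr{su}(2)\}$, it acts trivially.

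Let $\fr c$ be the simple ideal of $\fr h_\nu$ which maps onto the core of $\hat{\fr p}_\nu$. Outside the family $\{\fr{su}(2)\}$ it has rank at least $2$. In either case its projection to $\fr r$ acts trivially on $K_{I(\nu)}$. Hence its projection to $\fr n_\nu$ lies in $\fr h_\nu$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{T:product}]
We show by ascending induction that every node is transitive. Legs and childless vertices need no argument.

\smallskip\noindent{\it Edges.}
Let $e$ be an edge with transitive lower end $u$, and let $H\subset G_e$ be the isotropy group of $1\in K_{I(u)}$. Take $x,x'\in K_e$. By \eqref{E:node}, some $g\in G_e$ moves $(x,1)$ to within $4\epsilon/\sqrt m$ of $(x',1)$. By Lemma \ref{T:lift}, an element of the group generated by $\fr n_u$ returns $g\cdot1$ to $1$ while moving the points of $K_e$ by at most $C\epsilon$. Hence $\diam(K_e/H)\le C\epsilon$. For small $\epsilon$, Theorem A shows that $H$ is transitive on $K_e$.

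Let $\fr s_e\oplus\fr z'$ and $\fr s_u\oplus\fr z$ be the images of $\fr g$ on the two sides of $e$. Since $H$ has Lie algebra $\fr h_u$, we obtain
\[
(\fr s_e\oplus\fr z')+(\hat{\fr p}_u\oplus\fr z)=\fr k_e .
\]
If $\fr s_e=\fr k_e$, then $e$ is transitive by (R2). Otherwise the second summand is large. Its core lies in $\fr p_u$ by Lemmas \ref{T:fact}(5) and \ref{T:core}. So $\fr s_e+\fr p_u=\fr k_e$ by Lemma \ref{T:fact}(1), and again $e$ is transitive.

\smallskip\noindent{\it Vertices.}
Let $v$ be a vertex with transitive children. Put $\fr s=\fr s_v$ and $A=\Aut(\fr s)$, with the unit metric. This group has at most six components, and $G_v$ maps to it, with image containing $A^0$.

In each $G_v$-orbit of children choose a child $e$, and let $B_e\subset A$ be the image of the isotropy group in $G_e$ of $1\in K_{I(e)}$. The group $G_v$ is transitive on the disjoint union of the spaces $K_{I(e')}$, where $e'$ runs through the orbit of $e$. So there is a $G_v$-equivariant map from this union to $A/B_e$, sending $1\in K_{I(e)}$ to the trivial coset. Let $\rho_{e'}$ be its restriction to $K_{I(e')}$. It maps onto a component $Y_{e'}$ of $A/B_e$, and the isotropy algebra of $\rho_{e'}(1)$ is $\hat{\fr p}_{e'}$. By Lemma \ref{T:lift}, it is $C\sqrt m$-Lipschitz.

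Mark one point in each component of each $A/B_e$. Choose $x\in K_{I(v)}$ whose components are sent to marked points by all the maps $\rho_{e'}$. Let $e_1,\dots,e_q$ be distinct children, with $q=2$ or $3$, and consider the surjection
\[
\rho=(\rho_{e_1},\dots,\rho_{e_q}):K_{I(v)}\longrightarrow Y_{e_1}\times\dots\times Y_{e_q}.
\]
For $g\in G_v$, the point $\rho(gx)$ is the image under $g$ of a $q$-tuple of marked points. Therefore $\rho(G_vx)$ lies in at most $6^{q+1}$ orbits of $A^0$, however many children $v$ has. By \eqref{E:node}, the connected space
\[
Q=(Y_{e_1}\times\dots\times Y_{e_q})/A^0
\]
is covered by $6^{q+1}$ balls of radius $C\epsilon$. Hence $\diam Q\le C\epsilon$.

For $q=2$, the map $(a_1,a_2)\mapsto a_1^{-1}a_2$ induces a $\sqrt2$-Lipschitz bijection from $Q$ to a double coset space of $A^0$. For small $\epsilon$, Theorem A shows that this space is a point. Thus $\hat{\fr p}_{e_1}+\hat{\fr p}_{e_2}=\fr s$ for any two children.

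By Lemma \ref{T:core}, $\hat{\fr p}_e$ is proper when $e$ is active. If there were three active children, Lemma \ref{T:fact}(4) would show that $\fr s=\fr{so}(8)$ and that the corresponding $Q$ is not a point. This $Q$ is an isometric quotient of $Spin(8)^3$, so for small $\epsilon$ we would contradict part (b) of the Gap Theorem. Hence there are at most two active children. If there are two, then $\fr p_{e_1}+\fr p_{e_2}=\fr s$ by Lemmas \ref{T:fact}(1) and \ref{T:core}. In every case $v$ is transitive by (R3).

All the conditions imposed on $\epsilon$ are absolute. Transitivity of the top vertex is the statement we had to prove.
\end{proof}

\subsection{Proof of Theorem B}\label{S:proofB}

We use the structure theory in \cite{H78}. Each irreducible factor of $M$ is $M_e=K_e/L_e$, where $K_e$ is simply connected and simple, and $L_e$ is either trivial or the fixed group of an involution $\sigma$. The metric of $M_e$ is $t_e$ times the quotient of the unit metric.

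We claim that $t_e\ge1$. This is clear if $L_e$ is trivial. Otherwise, the largest curvature of the quotient metric is the largest squared length of a restricted root $(\beta-\sigma\beta)/2$. The long roots span, so $\sigma\beta\ne\beta$ for some long root $\beta$. Distinct long roots have length $2$ and make an angle of at least $\pi/3$, so this restricted root has length at least $1$. Since $\sec(M)\le1$, the claim follows.

Replacing every $t_e$ by $1$ does not increase distances. The group $G$ still acts by isometries, because isometric factors have the same $t_e$. Now every isometry of $M$ is covered by an isometry of $K=\prod K_e$. Let $\tilde G$ consist of all the isometries of $K$ which cover elements of $G$. It contains the right translations by $\prod L_e$, so $K/\tilde G=M/G$. Proposition \ref{T:product} gives the lower bound.

For the example, let $Sp(1)^m$ act on $(S^3)^m$ by the twisted conjugation
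\[
(a_i)\cdot(x_i)=(a_ix_ia_{i+1}^{-1}),
\]
with indices taken modulo $m$. The orbits correspond to the conjugacy classes of the product $x_1\cdots x_m$, so the action is not transitive. Every orbit meets the curve $(e^{i\theta/m},\dots,e^{i\theta/m})$, $0\le\theta\le\pi$, whose length is $\pi/\sqrt m$. \qed

\section{Conclusions}\label{S:concl}

\begin{proof}[Proof of Corollary C]
For (a), pass to the universal cover and the unit metric. Apply the lower bound of Theorem A to $H\times L$, and the upper bound to whichever of $H$ and $L$ has the larger dimension.

For (b), scale so that the common maximal curvature is $1$. Consider a factor of dimension $N$ and rank $k$. Its restricted roots have length at least $1/2$, and the positive ones have total multiplicity $N-k\ge N/2$. Taking the trace of the Ricci tensor over a maximal flat shows that the Einstein constant is at least $N/(8k)$. By Myers' theorem, the factor has diameter at most $\pi\sqrt{8k}$. Hence $\diam(M)\le\pi\sqrt{8\operatorname{rank}M}$, and Theorem B applies.

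For (c), let $\Gamma_e$ be the stabilizer of the factor $M_e=K_e/L_e$, and lift its action to $K_e$ as in section \ref{S:proofB}. The left translations in the lifted group are finite in number, and its right translations have the same dimension as $L_e$. So $d=\dim M_e$. The two bounds of Theorem A give $\diam(M_e/\Gamma_e)\ge c\,\diam(M_e)$, for any scaling of $M_e$. We square, sum over $e$, and apply Lemma \ref{T:blocks}.
\end{proof}

The last argument also shows that the Einstein constant of $M_e$, multiplied by $\diam(M_e/\Gamma_e)^2$, is at least $c\dim M_e$. Summing over the factors, we obtain an extension of McGowan's theorem on spherical space forms.

\begin{theorem}
Let $M$ be a simply connected compact symmetric space of dimension $n$ with $\Ric=n-1$, and let $\Gamma\subset\Isom(M)$ be finite. Then
\[
c\le\diam(M/\Gamma)\le\pi .
\]
\end{theorem}

Table \ref{Ta:orders} lists some diameters in the unit metric, each correct up to a universal factor. The first two rows show that Corollary C(b) has the right order for irreducible spaces, and the last row shows the same when $m=\operatorname{rank}M$.

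\begin{table}[ht]
\caption{Orders of Magnitude of Diameters}\label{Ta:orders}
\begin{tabular}{llc}
Quotient & Conditions & Diameter\\ \hline
$K/\Gamma$ & $K$ simple, $\Gamma$ finite & $\sqrt r$\\
$H\backslash SO(n)/SO(n-1)$ & $n\ge5$, $H$ not transitive on $S^{n-1}$ & $1$\\
$\Gamma\backslash SO(n)/(SO(k)\times SO(n-k))$ & $n\ge5$, $1\le k\le n/2$, $\Gamma$ finite & $\sqrt k$\\
$U(n)\backslash SO(2n)/SO(2n-k)$ & $n\ge3$, $2\le k\le n$ & $\sqrt k$\\
$(S^3)^m/Sp(1)^m$ & twisted conjugation & $1/\sqrt m$
\end{tabular}
\end{table}

Our methods do not identify the best constants. For a simple group, Theorem A shows that a diameter near the minimum can occur only when $d/r$ is bounded, and the case of rank one is settled in \cite{DGMS}. We propose that this first case is already the extreme one.

\begin{conjecture}
Under the hypotheses of Theorem A, $\diam(K/G)\ge\alpha/2$.
\end{conjecture}

\end{document}
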